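\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\Gm{{\mathbb G}_m}
\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\Pos{{\mathcal P}}
\def\Mhat{\widehat{\mathcal M}}
\def\Var{{\rm Var}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\id{id}

\title[Genus one curves in the Grothendieck ring]{Derived equivalence of genus one curves\\ and the Grothendieck ring of varieties}
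\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Sechin and Shinder conjectured that L-equivalent curves of genus one are derived equivalent. We prove this in characteristic zero whenever the Jacobian has no complex multiplication defined over the ground field, in particular for all curves over $\QQ$. We also settle some, but not all, of the cases with complex multiplication. In the opposite direction we show that derived equivalent genus one curves of any prime index have the same class in the completed Grothendieck ring. This comes from a linear relation among the components of the Picard scheme, which we find by a recursion on the rank of sheaves. Thus, for curves of prime index without complex multiplication, derived equivalence is the same as equality in the completed Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

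The class of a smooth projective curve in the Grothendieck ring of varieties determines the curve, at least in characteristic zero and positive genus. This is no longer so after the class of the affine line is inverted. The simplest examples are curves of genus one without rational points, and in these examples the two curves have equivalent derived categories. The subject of this paper is how closely the two phenomena are tied together.

\subsection{Background}
Let $k$ be a field of characteristic zero, and let $\LL\in K_0(\Var_k)$ be the class of the affine line. Two varieties $X$, $Y$ are {\em L-equivalent} if $\LL^m([X]-[Y])=0$ for some $m$. The notion, and the problem of comparing it with derived equivalence, are due to Kuznetsov and Shinder \cite{KS}.

We will also use a weaker relation. Let $F_m\subset K_0(\Var_k)[\LL^{-1}]$ be the subgroup spanned by the elements $[Z]\LL^{-i}$ with $\dim Z-i\leq m$. The completion $\Mhat_k$ with respect to this filtration is the ring in which motivic integrals take their values. Every monic polynomial in $\LL$ is invertible there. In particular, L-equivalent varieties have the same class in $\Mhat_k$.

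A genus one curve $C$ is a torsor under its Jacobian $J$, and so defines a class $\xi_C\in H^1(k,J)$. The component $C_j=\Pic^j(C)$ of the Picard scheme is the torsor with class $j\xi_C$. By a theorem of Antieau, Krashen and Ward \cite{AKW}, a genus one curve $C'$ is derived equivalent to $C$ if and only if
\begin{equation}\label{eq:AKW}
C'\simeq C_j\qquad\text{for some $j$ prime to the index of $C$.}
\end{equation}
Shinder and Zhang \cite{SZ} discovered that $C$ and $C_2$ are L-equivalent when the index is $5$. We know of no earlier result of this kind for a larger index, apart from the trivial case $j\equiv\pm1$.

\subsection{The conjecture of Lin, Sechin and Shinder}
The following is proposed in \cite[Conj.~1.4]{LSS}.

\begin{conjecture}\label{conj}
If two genus one curves are L-equivalent, then they are derived equivalent.
\end{conjecture}

It is explained there that the conjecture would follow from the existence of canonical atomic semiorthogonal decompositions of derived categories. We prove it unconditionally in the absence of complex multiplication, and from a weaker hypothesis.

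\begin{theorem}\label{th:main}
Let $C$, $C'$ be genus one curves over $k$, and assume that the Jacobian of $C$ satisfies $\End_k(J)=\ZZ$. Suppose that
\begin{enumerate}[\rm(i)]
\item $P(\LL)([C]-[C'])=0$ in $K_0(\Var_k)$ for some nonzero $P\in\ZZ[t]$, or
\item $[C]=[C']$ in $\Mhat_k$.
\end{enumerate}
Then $C$ and $C'$ are derived equivalent.
\end{theorem}

Only endomorphisms defined over $k$ matter here. They embed in $k$ through their action on the Lie algebra of $J$. Hence Conjecture \ref{conj} holds for {\em all} genus one curves over a field containing no imaginary quadratic field, for example over $\QQ$ or over a number field with a real place. Over an arbitrary $k$ it holds whenever the $j$-invariant is not an algebraic integer. In the presence of complex multiplication we have the following.

\begin{theorem}\label{th:CM}
Let $C$, $C'$ be L-equivalent genus one curves, and assume that $\End_k(J)$ is the maximal order of an imaginary quadratic field. Then the Jacobians are isomorphic. If moreover the subgroup $\ZZ\xi_C\subset H^1(k,J)$ is stable under $\End_k(J)$, then $C$ and $C'$ are derived equivalent.
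\end{theorem}

Both proofs rest on cancellation in a category whose morphism groups are finitely generated. Arguments of this type were applied to the Grothendieck ring by Ekedahl \cite{Ek} and by Efimov \cite{Ef}, who showed that a complex abelian variety with endomorphism ring $\ZZ$ is not L-equivalent to any other abelian variety. Hodge structures do not see the torsor $\xi_C$. We use instead integral numerical motives, one prime at a time, a point of view developed in \cite{LSS}.

\subsection{The converse}
Our second result goes in the direction of \cite{SZ}. It needs no assumption on endomorphisms.

\begin{theorem}\label{th:converse}
Let $C$ be a genus one curve over $k$ with a line bundle of prime degree $p$, and let $j$ be prime to $p$. Then $[C]-[C_j]$ is annihilated in $K_0(\Var_k)$ by a monic polynomial in $\LL$. In particular $[C]=[C_j]$ in $\Mhat_k$.
\end{theorem}

The theorem is a consequence of an explicit identity. Put
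\[
A=\ZZ\big[\LL^{\pm1},\,(\LL^m-1)^{-1}: m\geq1\big],\qquad R=K_0(\Var_k)\otimes_{\ZZ[\LL]}A.
\]

\begin{formula}\label{for:relation}
In the situation of Theorem \ref{th:converse} we have
\[
\sum_{i=1}^{p-1}\LL^i\,[C_i]=\sum_{i=1}^{p-1}\LL^i\,[C_{ij}]\qquad\text{in }R.
\]
\end{formula}

To obtain it we compute the class of the stack of exact sequences $0\to\OO\to E\to F\to0$ twice, once by projecting to $E$ and once by projecting to $F$. For $E$ of rank two this is the geometry behind the flips of Thaddeus \cite{Th}. The use of Harder-Narasimhan strata to compute classes of stacks of sheaves follows \cite{HN, BD, GHS}.

Combining \eqref{eq:AKW} with Theorems \ref{th:main} and \ref{th:converse} we arrive at a characterization.

\begin{corollary}\label{cor:iff}
Let $C$ be a genus one curve of prime index with $\End_k(J)=\ZZ$. A genus one curve $C'$ is derived equivalent to $C$ if and only if $[C]=[C']$ in $\Mhat_k$.
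\end{corollary}

\subsection{What remains open}
We do not prove Conjecture \ref{conj} in full. In characteristic zero two cases are left, both with complex multiplication defined over $k$: the order $\End_k(J)$ is not maximal, or it does not preserve $\ZZ\xi_C$. Example \ref{ex:limit} shows that the first case cannot be settled by any invariant which factors through the Grothendieck group of Chow motives. As for the converse, we do not treat composite index, and we do not know whether the polynomial in Theorem \ref{th:converse} can be taken to be a power of $\LL$ when $p\geq7$.

\subsection{By-products}
Without any assumption on endomorphisms, L-equivalent genus one curves admit finite \'etale maps to each other, of degree prime to any given integer (Proposition \ref{pro:isogeny}). So they have the same period, the same index and the same splitting fields. Theorem \ref{th:converse} extends from curves to elliptic surfaces, including elliptic K3 surfaces of any prime multisection index (Corollary \ref{cor:surfaces}).

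\subsection{Conventions}
The ground field has characteristic zero throughout. A genus one curve is smooth, projective and geometrically connected. Its period is the order of $\xi_C$, and its index is the least positive degree of a divisor defined over $k$. The period divides the index, and the two have the same prime factors \cite{LT}. We write $J$, $J'$ for the Jacobians of $C$, $C'$. A bar denotes base change to an algebraic closure.

\section{Cancellation for numerical motives}\label{sec:motives}

In this section we turn an identity in the Grothendieck ring into a correspondence between the two curves.

\subsection{The categories $\NN$ and $\NN_\ell$}\label{sec:cat}
For a smooth projective $k$-variety $X$ let $N_d(X)$ be the group of $d$-dimensional cycles with integer coefficients, modulo numerical equivalence. A cycle defined over $k$ has the same intersection number with all Galois conjugates of a given cycle. Hence $N_d(X)$ is a subgroup of $N_d(\overline X)$, and so it is free of finite rank \cite[Ch.~19]{Fu}.

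Let $\NN$ be the additive category whose objects are finite sums of symbols $M(X)(i)$, where $X$ is smooth, projective and connected, and $i\in\ZZ$. The morphisms are
\begin{equation}\label{eq:hom}
\Hom\big(M(X)(i),M(Y)(j)\big)=N_{\dim X+i-j}(X\times Y),
\end{equation}
composed as correspondences. For a prime $\ell$ let $\NN_\ell$ be obtained from $\NN$ by tensoring the morphism groups with the ring $\ZZ_\ell$ of $\ell$-adic integers and adjoining the images of idempotents. Let $K_0(\NN_\ell)$ be its Grothendieck group with respect to direct sums. It is a $\ZZ[t^{\pm1}]$-module, with $t$ acting by the twist $M\mapsto M(1)$.

\begin{lemma}\label{lem:KS}
Every object of $\NN_\ell$ is a finite sum of indecomposable objects, which are unique up to isomorphism and order. The $\ZZ[t^{\pm1}]$-module $K_0(\NN_\ell)$ is free.
\end{lemma}

\begin{proof}
The endomorphism rings in $\NN_\ell$ are finite $\ZZ_\ell$-algebras, hence semiperfect, and idempotents split. So the Krull-Schmidt theorem holds \cite[Cor.~4.4]{Kr}, and the indecomposable objects form a $\ZZ$-basis of $K_0(\NN_\ell)$. The twists permute this basis freely. Indeed, if $M\simeq M(i)$ with $i>0$, then $M\simeq M(ni)$ for all $n$. But $\Hom(M,M(ni))=0$ for large $n$ by \eqref{eq:hom}, so $M=0$.
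\end{proof}

\subsection{The motivic measure}\label{sec:measure}
By Bittner's theorem \cite{Bi} the group $K_0(\Var_k)$ is generated by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and to the relations $[\widetilde X]-[E]=[X]-[Z]$. Here $\widetilde X$ is the blow-up of $X$ along a smooth center $Z$, and $E$ is the exceptional divisor. If $Z$ has codimension $c$, then by \cite{Ma}
\[
M(\widetilde X)\simeq M(X)\oplus\bigoplus_{i=1}^{c-1}M(Z)(i),\qquad M(E)\simeq\bigoplus_{i=0}^{c-1}M(Z)(i).
\]
Therefore $[X]\mapsto[M(X)]$ defines a homomorphism of groups
\[
\mu_\ell:K_0(\Var_k)\to K_0(\NN_\ell).
\]
Since $M(X\times\PP^1)\simeq M(X)\oplus M(X)(1)$, we have $\mu_\ell(\LL x)=t\,\mu_\ell(x)$. Thus $\mu_\ell$ extends to $K_0(\Var_k)[\LL^{-1}]$.

\begin{proposition}\label{pro:cancel}
Suppose that the genus one curves $C$, $C'$ satisfy condition {\rm(i)} or {\rm(ii)} of Theorem \ref{th:main}. Then $M(C)\simeq M(C')$ in $\NN_\ell$ for every prime $\ell$.
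\end{proposition}

\begin{proof}
In case (i) the element $[M(C)]-[M(C')]$ is killed by $P(t)$. By Lemma \ref{lem:KS} it is zero, and the two objects are isomorphic.

In case (ii) we have $[C]-[C']\in F_{-1}$. By resolution of singularities $F_{-1}$ is spanned by the elements $[Y]\LL^{-i}$ with $Y$ smooth, projective and connected, and $\dim Y<i$. For such $Y$ and $i$ formula \eqref{eq:hom} gives
\[
\Hom\big(M(Y)(-i),\,M(C)\oplus M(C')\big)=0.
\]
So no indecomposable summand of $M(C)\oplus M(C')$ occurs in $M(Y)(-i)$. Each such summand therefore has the same multiplicity in $M(C)$ as in $M(C')$.
\end{proof}

\subsection{Correspondences between curves}\label{sec:corr}
A divisor $\gamma$ on $C\times C'$ induces a Galois equivariant homomorphism $\gamma_*:\Pic(\overline C)\to\Pic(\overline{C'})$. It multiplies degrees by an integer $a(\gamma)$, and in degree zero it is given by an element $\varphi(\gamma)\in\Hom_k(J,J')$. Recall the classical decomposition
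\begin{equation}\label{eq:NS}
N_1(\overline C\times\overline{C'})=\ZZ\,[pt\times C']\oplus\ZZ\,[C\times pt]\oplus\Hom(\overline J,\overline{J'}).
\end{equation}
It shows that $a(\gamma)$ and $\varphi(\gamma)$ depend only on the numerical class of $\gamma$. Both are additive in $\gamma$ and compatible with composition.

\begin{lemma}\label{lem:torsor}
We have $\varphi(\gamma)_*\,\xi_C=a(\gamma)\,\xi_{C'}$ in $H^1(k,J')$.
\end{lemma}

\begin{proof}
The class $\xi_C$ is the image of $1$ under the connecting homomorphism of the sequence $0\to J(\bar k)\to\Pic(\overline C)\to\ZZ\to0$. The triple $(\varphi(\gamma),\gamma_*,a(\gamma))$ maps this sequence to the corresponding one for $C'$.
\end{proof}

\section{From the Grothendieck ring to derived equivalence}

\subsection{Isogenies of torsors}
The next statement holds with or without complex multiplication.

\begin{proposition}\label{pro:isogeny}
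Suppose that $C$, $C'$ satisfy condition {\rm(i)} or {\rm(ii)} of Theorem \ref{th:main}. For every $n\geq1$ there is an isogeny $\varphi:J\to J'$ over $k$, of degree prime to $n$, such that $\varphi_*\xi_C=\xi_{C'}$. Equivalently, there is a finite \'etale map $C\to C'$ of degree prime to $n$.
\end{proposition}

\begin{proof}
Replacing $n$ by a multiple, we may assume that $n\geq2$ and $n\xi_{C'}=0$. For each prime $\ell\mid n$ Proposition \ref{pro:cancel} gives mutually inverse elements
\[
u_\ell\in N_1(C\times C')\otimes\ZZ_\ell,\qquad v_\ell\in N_1(C'\times C)\otimes\ZZ_\ell.
\]
By the Chinese remainder theorem there are $\gamma\in N_1(C\times C')$ and $\gamma'\in N_1(C'\times C)$ with $\gamma\equiv u_\ell$ and $\gamma'\equiv v_\ell$ modulo $n$, for all $\ell\mid n$. Then $\gamma'\circ\gamma-\id$ is divisible by $n$ in $N_1(C\times C)$. It follows that
\[
a(\gamma')a(\gamma)\equiv1\pmod n,\qquad \varphi(\gamma')\varphi(\gamma)\in\id+\,n\End_k(J).
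\]
So $\varphi=a(\gamma')\varphi(\gamma)$ is injective on the $n$-torsion of $J$. Hence it is an isogeny of degree prime to $n$. By Lemma \ref{lem:torsor} we have $\varphi_*\xi_C=a(\gamma')a(\gamma)\xi_{C'}=\xi_{C'}$.
\end{proof}

\begin{corollary}\label{cor:free}
In the situation of Proposition \ref{pro:isogeny}, assume that $\Hom_k(J,J')$ is generated by one element $\varphi_0$ as a module over $\End_k(J)$. Then $\varphi_0$ is an isomorphism. For every $n$ the curve $C'$ is isomorphic to the $J$-torsor with class $\alpha_*\xi_C$, for some $\alpha\in\End_k(J)$ of degree prime to $n$.
\end{corollary}

\begin{proof}
Write the isogeny of Proposition \ref{pro:isogeny} as $\varphi=\varphi_0\alpha$. Both factors have degree prime to $n$. As $n$ is arbitrary, $\deg\varphi_0=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
By Proposition \ref{pro:isogeny} the Jacobians are isogenous over $k$. Since $\End_k(J)=\ZZ$, the group $\Hom_k(J,J')$ is free of rank one. Apply Corollary \ref{cor:free} with $n$ equal to the index of $C$. The endomorphism $\alpha$ is an integer $j$ prime to $n$, and $C'\simeq C_j$. This is condition \eqref{eq:AKW}. \qed

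\subsection{Proof of Theorem \ref{th:CM}}
Let $\mathfrak o=\End_k(J)$, and suppose $\LL^m([C]-[C'])=0$. We first show that the $\mathfrak o$-module $\Hom_k(J,J')$ is free.

Define a category $\NN'$ as in Section \ref{sec:cat}, but take as morphisms all Galois invariant elements of $N_*(\overline X\times\overline Y)$, and adjoin the images of idempotents. The classes $[pt\times C]$ and $[C\times pt]$ are orthogonal idempotents of $M(C)$ in $\NN'$. Let $H$ be the summand complementary to their images. By \eqref{eq:NS} we have
\[
\End(H)=\Hom(H,M(C))=\mathfrak o,\qquad \Hom(H,M(C'))=\Hom_k(J,J').
\]
For any object $M$ the group $\Hom(H(m),M)$ is a finitely generated torsion free $\mathfrak o$-module. It is projective, because $\mathfrak o$ is a Dedekind domain. The argument of Section \ref{sec:measure} now gives a homomorphism
\[
K_0(\Var_k)\to K_0(\mathfrak o),\qquad \LL^i[X]\mapsto\big[\Hom(H(m),M(X)(i))\big],
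\]
where $X$ is smooth and projective. Applying it to $\LL^m[C]=\LL^m[C']$ we find that $\Hom_k(J,J')$ has the same class as $\mathfrak o$. A projective module over a Dedekind domain is determined by its class, so $\Hom_k(J,J')\simeq\mathfrak o$.

By Corollary \ref{cor:free} we have $J\simeq J'$, and $C'$ is the torsor $\alpha_*\xi_C$ with $\deg\alpha$ prime to the period of $C$. The class $\alpha_*\xi_C$ then has the same order as $\xi_C$. If it lies in $\ZZ\xi_C$, it equals $j\xi_C$ with $j$ prime to the period, hence prime to the index. \qed

\begin{example}\rm\label{ex:limit}
Cancellation is known to fail for products of elliptic curves \cite{Sh}. Here is an instance. Consider the lattices
\[
\Gamma_0=\ZZ[i],\qquad \Gamma=\ZZ+3\ZZ[i],\qquad \Gamma'=(1+i)\ZZ+3\ZZ[i],
\]
and let $E_0$, $E$, $E'$ be the corresponding complex elliptic curves. Both $\Gamma$ and $\Gamma'$ generate the unit ideal of $\ZZ[i]$. So a homothety between them would be multiplication by $\pm1$ or $\pm i$, and reduction modulo $3$ rules this out. Thus $E\not\simeq E'$, and the two curves are not derived equivalent. On the other hand the matrix
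\[
\begin{pmatrix}1+i&3\\1&1-i\end{pmatrix}\in\GL_2(\ZZ[i])
\]
maps $\Gamma\oplus\Gamma_0$ onto $\Gamma'\oplus\Gamma_0$. Hence $E\times E_0\simeq E'\times E_0$, and consequently $M(E)\oplus M(E_0)\simeq M(E')\oplus M(E_0)$, even as integral Chow motives. We do not know whether $E$ and $E'$ are L-equivalent.
\end{example}

\section{Classes of stacks of sheaves}\label{sec:stacks}

From now on $C$ is a genus one curve with a line bundle $\Lambda$ of prime degree $p$. We allow $C$ to have rational points. Tensoring with $\Lambda$ and dualizing give $C_{d+p}\simeq C_d\simeq C_{-d}$. In particular $p\,\xi_C=0$.

\subsection{The convolution algebra}
For a variety $S$ put $K(S)=K_0(\Var_S)\otimes_{\ZZ[\LL]}A$, so that $K({\rm Spec}\,k)=R$. An algebraic stack of finite type over $S$ with affine stabilizers has a class in $K(S)$. It is obtained by stratifying the stack by quotients $[Y/\GL_n]$ and adding the elements $[Y]/[\GL_n]$, see \cite{BD, Ek}. The class is additive, and it is compatible with base change and with push-forward along maps of varieties. We will use two standard rules, see \cite[\S1, \S3]{GHS}.
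\begin{itemize}
\item Passing to a vector bundle, or a vector bundle stack, of rank $e$ multiplies the class by $\LL^e$.
\item Given two families of coherent sheaves $F'$, $F''$ on a curve, the extensions $0\to F'\to F\to F''\to0$ form a vector bundle stack of rank $-\chi(F'',F')$ over the product of the parameter spaces.
\end{itemize}

The group law of $\Pic(C)$ makes $\bigoplus_{d\geq0}K(C_d)$ a commutative $A$-algebra. Let $\pi_d\in K(C_d)$ be the class of the identity map. We regard a stack of sheaves of degree $d$ on $C$ as a stack over $C_d$ by means of the determinant.

The {\em type} of a sheaf is the pair (rank, degree). Torsion sheaves count as semistable of slope $+\infty$. Let $S_{r,d}\in K(C_d)$ be the class of the stack of semistable sheaves of type $(r,d)$. Consider the sheaves whose Harder-Narasimhan factors have types $(r_1,d_1),\dots,(r_s,d_s)$, listed by decreasing slope. By the two rules and Riemann-Roch, they form a stack of class
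\begin{equation}\label{eq:HN}
\LL^{-\sum_{a<b}(r_bd_a-r_ad_b)}\;S_{r_1,d_1}\cdots S_{r_s,d_s}.
\end{equation}

\subsection{Semistable sheaves of degree less than $p$}
We recall Atiyah's classification in the form we need \cite{At, Tu, HP}. Let $r_0$ and $d_0$ be coprime. The stack of stable sheaves of type $(r_0,d_0)$ is a $\Gm$-gerbe over a moduli space $M$, and the determinant is an isomorphism $M\to C_{d_0}$. If a universal sheaf exists, the associated Fourier-Mukai functor identifies the stack of torsion sheaves of length $m$ on $M$ with the stack of semistable sheaves of type $(mr_0,md_0)$ on $C$. These statements may be checked over $\bar k$.

\begin{lemma}\label{lem:ss}
Let $r\geq0$ and $0<d<p$. Then
\[
S_{r,d}=\frac{\pi_d}{\LL-1}+\sum_{s\geq2}\ \sum_{\substack{a_1+\dots+a_s=d\\ a_i>0}}c_{r}(a_1,\dots,a_s)\,\pi_{a_1}\cdots\pi_{a_s},
\]
with coefficients $c_r(a_1,\dots,a_s)\in A$ which do not depend on $k$, $C$ or $\Lambda$.
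\end{lemma}

\begin{proof}
Write $(r,d)=m(r_0,d_0)$ with $r_0$, $d_0$ coprime. On the gerbe of stable sheaves $F$ of type $(r_0,d_0)$, the determinants of the cohomology of $F$ and of $F\otimes\Lambda$ are line bundles of weights $d_0$ and $d_0+r_0p$. These numbers are coprime, because $0<d_0<p$. So the gerbe is trivial and a universal sheaf exists.

Let $T_m\in K(C_{md_0})$ be the class of the stack of torsion sheaves of length $m$ on $M\simeq C_{d_0}$. Here a sheaf is mapped to the sum in $\Pic(C)$ of the points of its support, counted with multiplicity. This sum is the determinant of its Fourier-Mukai transform, so $S_{r,d}=T_m$.

The pairs $(T,\sigma)$, where $T$ has length $m$ and $\sigma\in H^0(T)$, form a stack of class $\LL^mT_m$. The image of $\sigma$ is $\OO_D$ for an effective divisor $D$ on $M$. The pairs with $\deg D=a$ are the same as the extensions of a torsion sheaf of length $m-a$ by $\OO_D$, where $D\in\Sym^aM$. The Euler form vanishes on torsion sheaves. Moving the term $a=0$ to the left we obtain
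\begin{equation}\label{eq:torsion}
(\LL^m-1)\,T_m=\sum_{a=1}^m[\Sym^aM]\;T_{m-a},\qquad T_0=1.
\end{equation}

The summation map $\Sym^aM\to C_{ad_0}\simeq\Pic^a(M)$ is the Abel-Jacobi map of $M$. Its fibers are Severi-Brauer varieties of dimension $a-1$. Since $0<ad_0<p$, the class $\xi_C$ is a multiple of $ad_0\,\xi_C$. So $C$, and therefore $M$, has a rational point over every residue field of $C_{ad_0}$. All the fibers are thus projective spaces, and
\[
[\Sym^aM]=\frac{\LL^a-1}{\LL-1}\,\pi_{ad_0}.
\]
The claim follows from \eqref{eq:torsion} by induction on $m$. The term $a=m$ contributes $\pi_d/(\LL-1)$, and all other terms have at least two factors.
\end{proof}

\subsection{Recursion on the rank}
Call a sheaf {\em positive} if all its Harder-Narasimhan factors have positive degree. Equivalently, no quotient of it is a stable bundle of degree $\leq0$. For a positive sheaf $E$ we have $\Hom(E,\OO)=0$. By Serre duality $H^1(E)=0$, and both $H^0(E)$ and $\Ext^1(E,\OO)$ have dimension $\deg E$.

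Let $\Pos_r$ be the stack of positive sheaves of type $(r,p)$. It is a finite union of Harder-Narasimhan strata. Let $\Pos_{r,l}\subset\Pos_r$ be the locus where the torsion subsheaf has length $l$.

\begin{proposition}\label{pro:recursion}
For $r\geq1$ we have in $K(C_p)$
\[
\sum_{l\geq0}(\LL^p-\LL^l)\,[\Pos_{r,l}]=(\LL^p-1)\,[\Pos_{r-1}].
\]
\end{proposition}

\begin{proof}
Both sides compute the class of the stack of exact sequences
\[
0\to\OO\to E\to F\to0,\qquad E\in\Pos_r.
\]
Note that $\det E\simeq\det F$. A section $\OO\to E$ is injective if and only if it does not lie in the torsion subsheaf. This gives the left hand side.

To get the right hand side we show that $E$ is positive if and only if $F$ is positive and the sequence does not split. One implication is clear. For the other, let $F$ be positive, and let $E\to G$ be a surjection onto a stable bundle of degree $\leq0$. It does not factor through $F$, so the composition $\OO\to G$ is nonzero. By stability this composition is an isomorphism, and the sequence splits. Hence our stack is the complement of the zero section in the rank $p$ vector bundle over $\Pos_{r-1}$ with fibers $\Ext^1(F,\OO)$.
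\end{proof}

\section{From derived equivalence to the Grothendieck ring}

We now fix the determinant in Proposition \ref{pro:recursion}. This removes one factor from each product, so the strata with two Harder-Narasimhan factors contribute terms which are linear in the classes $[C_d]$.

\subsection{Fixing the determinant}
Let $\rho:K(C_p)\to R$ be the $A$-linear map given by taking the fiber over the rational point $\Lambda$.

\begin{lemma}\label{lem:fiber}\
\begin{enumerate}[\rm(1)]
\item If $0<r<p$, then $\rho(S_{r,p})=1/(\LL-1)$.
\item If $0<d<p$, then $\rho(\pi_d\,\pi_{p-d})=[C_d]$.
\item If $s\geq3$ and $a_1,\dots,a_s$ are positive with sum $p$, then $\rho(\pi_{a_1}\cdots\pi_{a_s})=[C]^{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber in (1) is a $\Gm$-gerbe over $k$. It carries the line bundles $\Hom(\Lambda,\det E)$ and $\det H^0(E)$, of coprime weights $r$ and $p$. So it is $B\Gm$, whose class is $1/(\LL-1)$.

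The fiber of the sum map $C_{a_1}\times\dots\times C_{a_s}\to C_p$ is isomorphic to $C_{a_1}\times\dots\times C_{a_{s-1}}$. This proves (2). For (3) let $a$, $b$ be prime to $p$, and write $b=ea+fp$. The morphism $C_a\to C_b$, $x\mapsto x^{e}\otimes\Lambda^{f}$, trivializes the $J$-torsor $C_a\times C_b\to C_a$. Hence $[C_a][C_b]=[C_a][J]$ does not depend on $b$. By symmetry it does not depend on $a$ either, so it equals $[C]^2$. Now (3) follows by induction on $s$.
\end{proof}

\subsection{Proof of Formula \ref{for:relation}}
For $x$ prime to $p$ let $\langle x\rangle\in\{1,\dots,p-1\}$ be its residue modulo $p$. Put
\[
\Phi_r=\sum_{d=1}^{p-1}\LL^{\langle rd\rangle}[C_d]=\sum_{d=1}^{p-1}\LL^{p-\langle rd\rangle}[C_d].
\]
The two sums agree because $C_{p-d}\simeq C_d$. If $rj\equiv1\pmod p$, the right hand side of Formula \ref{for:relation} is $\Phi_r$. So we have to show that $\Phi_1=\Phi_2=\dots=\Phi_{p-1}$.

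Write $x\sim y$ if $x-y=f([C])$ for a polynomial $f\in A[z]$ which does not depend on $k$, $C$ or $\Lambda$. Let $0<r<p$. We apply $\rho$ to the strata of $\Pos_r$, using \eqref{eq:HN} and Lemmas \ref{lem:ss} and \ref{lem:fiber}. The semistable stratum has class $\sim0$, and so does every stratum with at least three factors. The strata with two factors have types $(e,d)$, $(r-e,p-d)$, where
\[
0<d<p,\qquad 0\leq e<rd/p.
\]
Such a stratum has class $\sim\LL^{ep-rd}[C_d]/(\LL-1)^2$. Summing the geometric series in $e$ we obtain
\begin{equation}\label{eq:right}
(\LL-1)^2(\LL^p-1)\,\rho[\Pos_r]\ \sim\ \Phi_r-\sum_{d=1}^{p-1}\LL^{-rd}[C_d].
\end{equation}

On a stratum with two factors the torsion has length $d$ if $e=0$, and is zero otherwise. So replacing the weight $\LL^p-1$ by $\LL^p-\LL^l$ subtracts $(\LL^d-1)\LL^{-rd}$ from the coefficient of $[C_d]$. That is,
\begin{equation}\label{eq:left}
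(\LL-1)^2\sum_{l}(\LL^p-\LL^l)\,\rho[\Pos_{r,l}]\ \sim\ \Phi_r-\sum_{d=1}^{p-1}\LL^{-(r-1)d}[C_d].
\end{equation}
Let $2\leq r<p$. Proposition \ref{pro:recursion} equates the left hand side of \eqref{eq:left} for $r$ with that of \eqref{eq:right} for $r-1$. The sums over $d$ cancel, and we are left with
\[
\Phi_r-\Phi_{r-1}=f_r([C]),
\]
where $f_r\in A[z]$ depends only on $p$ and $r$.

We determine $f_r$ from a special case. Let $C$ be a complex elliptic curve with any line bundle of degree $p$. All the $C_d$ are isomorphic to $C$, so $\Phi_r=\Phi_{r-1}$ and $f_r([C])=0$. The Hodge-Deligne polynomial gives a ring homomorphism $R\to\QQ(u,v)$ which sends $\LL$ to $uv$ and $[C]$ to $(1-u)(1-v)$. These two elements are algebraically independent. Therefore $f_r=0$, and $\Phi_r=\Phi_{r-1}$ for every curve. \qed

\subsection{Proof of Theorem \ref{th:converse}}
Put $x_d=[C_{jd}]-[C_d]$. Formula \ref{for:relation} says that $\Phi_r$ does not depend on $r\in(\ZZ/p)^\times$. Hence
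\[
\sum_{d=1}^{p-1}\LL^{\langle rd\rangle}x_d=\Phi_{rj^{-1}}-\Phi_r=0\qquad\text{for }r=1,\dots,p-1.
\]
Multiplying by the adjugate matrix we get $D(\LL)\,x_1=0$ in $R$, where
\[
D(t)=\det\big(t^{\langle rd\rangle}\big)_{1\leq r,d\leq p-1}.
\]
The entry $t^{p-1}$ occurs exactly once in each row and each column, and all other entries have smaller degree. So $D$ is monic up to sign. The ring $R$ is obtained from $K_0(\Var_k)$ by inverting monic polynomials in $\LL$. Thus a monic polynomial in $\LL$ annihilates $x_1=[C_j]-[C]$ in $K_0(\Var_k)$. \qed

\subsection{Elliptic surfaces}
As in \cite{SZ}, a relation for the generic fiber spreads out over the base.

\begin{corollary}\label{cor:surfaces}
Let $X\to B$ be a relatively minimal complex projective elliptic surface without multiple fibers, for example an elliptic K3 surface. Assume that it has a divisor of prime degree $p$ on the fibers. For $j$ prime to $p$ let $X_j\to B$ be the relatively minimal model of $\Pic^j$ of the generic fiber. Then $[X]=[X_j]$ in $\Mhat_\CC$.
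\end{corollary}

\begin{proof}
Theorem \ref{th:converse} over the field $\CC(B)$ gives a monic polynomial $P$ such that $P(\LL)$ annihilates the difference of the generic fibers. This identity involves finitely many varieties and relations, so it extends over a dense open set $U\subset B$. Hence $P(\LL)([X|_U]-[X_j|_U])=0$ in $K_0(\Var_\CC)$. As there are no multiple fibers, $X\to B$ has sections \'etale locally on $B$. So $X$ and $X_j$ are both \'etale locally isomorphic to the Jacobian fibration, and their fibers over the finitely many points of $B\setminus U$ are isomorphic. We conclude that $P(\LL)([X]-[X_j])=0$.
\end{proof}

\section{Examples}

\subsection{$p=5$}
Formula \ref{for:relation} for $j=2$ reads
\[
\LL(1-\LL)(1-\LL^2)\,\big([C]-[C_2]\big)=0,
\]
so $[C]=[C_2]$ in $R$. This agrees with the stronger relation $\LL^4([C]-[C_2])=0$, proved in $K_0(\Var_k)$ in \cite{SZ}.

\subsection{$p=7$}
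Put $x=[C_1]-[C_2]$ and $y=[C_2]-[C_3]$. We compare the right hand sides of Formula \ref{for:relation} for $j=1,2,3$ and divide by the unit $\LL(1-\LL)(1-\LL^2)$. The result is
\[
(1+\LL+\LL^2)\,x+\LL\,y=0,\qquad -\LL\,x+(1+\LL^2)\,y=0.
\]
Therefore
\[
(\LL^4+\LL^3+3\LL^2+\LL+1)\,\big([C]-[C_2]\big)=0\qquad\text{in }R.
\]

\begin{remark}\rm
The last polynomial is not a product of cyclotomic polynomials. So either all derived equivalent genus one curves of index $7$ have the same class in $R$, or this polynomial is a zero divisor in $R$. We do not know which alternative holds.
\end{remark}

\end{document}
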